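\documentclass[oneside,11pt,reqno]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\fraks}{\mathfrak{s}}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\Homeo}{\mathrm{Homeo}}
\newcommand{\Sq}{\mathrm{Sq}}
\newcommand{\ind}{\operatorname{ind}}
\newcommand{\del}{\partial}

\title{Exotic Dehn twists on negative-definite 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
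The boundary Dehn twist is exotic on all simply-connected positive-definite fillings of a Brieskorn sphere $\neq S^3$, but it is smoothly trivial on the negative-definite resolution. We show that on the negative-definite side the answer depends on the smooth structure. For every $m\geq 13$ prime to $6$, the minimal resolution bounded by $\Sigma(2,3,m)$ has a smooth structure for which the twist is exotic and stays exotic after any number of blow-ups. Similar examples exist with arbitrarily many singular fibers. We also find a contractible 4-manifold whose boundary twist survives connected sum with every closed simply-connected definite 4-manifold, of either sign. The proofs use an obstruction obtained by applying $\Sq^2$ to relative Bauer--Furuta invariants of families over $\RP^2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and overview}

Let $Y\neq S^3$ be a Seifert fibered homology sphere, oriented as the link of a singularity, and let $X$ be a compact connected oriented smooth 4-manifold with $\del X=Y$. Running once through the circle action of $Y$ across a collar defines the \emph{boundary Dehn twist} $t_X\in\Diff(X,\del)$. If $X$ is simply-connected, then $t_X$ is trivial in $\pi_0(\Homeo(X,\del))$ by Orson and Powell \cite[Corollary~C]{OP}. A diffeomorphism that is trivial in this group but not in $\pi_0(\Diff(X,\del))$ is called \emph{relatively exotic}.

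Konno, Mallick and Taniguchi \cite[Theorem~1.1]{KMT} proved that $t_X$ is relatively exotic for every simply-connected positive-definite filling of $\Sigma(2,3,6n+7)$. Kang, Park and Taniguchi \cite{KPT1} extended this to all $Y$ and all non-zero powers of $t_X$. There are also results for symplectic fillings with $b^+>0$, such as Milnor fibers \cite{KLMM1,KLMM2,Mi}, and for certain exotic nuclei \cite{Ko}.

The simply-connected fillings in all of these results have either $b^+>0$ or $b_2=0$. This leaves the negative-definite fillings with $b_2>0$. The basic example is a resolution of the singularity. The circle action extends over it, so its boundary twist is smoothly trivial \cite[Remark~6.3]{KMT}. As far as we know, no simply-connected negative-definite filling with $b_2>0$ has been shown to have a non-trivial twist. In this paper we construct such fillings, and we do so in the homeomorphism type of the resolution itself.

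\subsection{Exotic Dehn twists on negative-definite 4-manifolds}

By the \emph{graph} of $Y$ we mean its star-shaped negative-definite plumbing graph, with weights $\leq -2$ on the legs.

\begin{thm}\label{main}
Let $Y$ and $W$ be as in one of the following:
\begin{itemize}
\item[(i)] $Y=\Sigma(2,3,m)$ with $m\geq 13$ prime to $6$, and $W$ is the minimal resolution.
\item[(ii)] $Y$ is a Seifert homology sphere whose graph contains that of $\Sigma(2,3,13)$ or $\Sigma(2,3,17)$ as a weighted subgraph, and $W$ is the plumbing.
\end{itemize}
Then $Y$ bounds a simply-connected negative-definite smooth 4-manifold $X$ such that $X\#2(-\CP^2)$ is homeomorphic to $W$ and the following holds. For every closed simply-connected negative-definite smooth 4-manifold $M$, including $S^4$, all odd powers of $t_{X\#M}$ are relatively exotic.
\end{thm}

Case (i) contains both families $\Sigma(2,3,6n+7)$ and $\Sigma(2,3,6n+11)$ of \cite{KMT} for $n\geq1$. Case (ii) includes $\Sigma(2,3,13,79)$, $\Sigma(2,3,13,79,6163)$, and so on, where each new multiplicity exceeds the product of the previous ones by one.

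The twist thus distinguishes $X'=X\#2(-\CP^2)$ from $W$ as a smooth manifold. By \cite[Lemmas~6.1 and~6.2]{KMT}, the Seifert loop in $\pi_1(\Diff(Y))$ extends smoothly to $W$ but not to $X'$, and $\pi_1(\Diff(X'))\to\pi_1(\Homeo(X'))$ is not surjective.

It was observed in \cite{KMT} that the twist on a contractible manifold can survive all stabilizations by $\CP^2$. For $m=13$ we obtain the two-sided statement.

\begin{cor}\label{two-sided}
There is a contractible smooth 4-manifold $C$ bounded by $\Sigma(2,3,13)$ such that $t_{C\#M}$ is relatively exotic for every closed simply-connected definite smooth 4-manifold $M$, of either sign.
\end{cor}

We do not decide the cases $m=7,11$, and we do not determine the order of the twists in Theorem~\ref{main}. See Section~\ref{problems}.

\subsection{An obstruction for both signs}

Put $\F=\Z/2$. A spin$^c$ filling $(X,\fraks)$ with $b_1(X)=0$ has a relative Seiberg--Witten invariant $\psi(X,\fraks)$ in an $\F[U]$-module $\MM(Y)$. The quotient $\MM(Y)/U\MM(Y)$ has a basis of \emph{leaves}, which correspond to the local minima of N\'emethi's function $\tau:\Z_{\geq0}\to\Z$ (see Section~\ref{input}). We define the \emph{parity} of the leaf at $i$ to be
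\begin{equation}\label{parity}
\sum_{0\leq j<i} j\,\bigl(\tau(j+1)-\tau(j)\bigr) \pmod 2 .
\end{equation}
A leaf is \emph{lowest} if $\tau$ attains its global minimum there.

\begin{thm}\label{obstruction}
Let $Y\neq S^3$ be a Seifert homology sphere and let $X$ be a filling with $b_1(X)=0$. Suppose that some odd power of $t_X$ is trivial in $\pi_0(\Diff(X,\del))$.
\begin{itemize}
\item[(i)] If $b^+(X)\equiv0 \pmod 4$, then for each spin$^c$ structure $\fraks$, the leaves occurring in $\psi(X,\fraks)$ modulo $U$ all have the same parity.
\item[(ii)] If $b^-(X)=0$, then the lowest leaves of $Y$ all have the same parity.
\end{itemize}
\end{thm}

Part (i) is the new obstruction. Part (ii) comes from the same computation. Since $\Sigma(2,3,6n+7)$ has lowest leaves of both parities (Lemma~\ref{leaves}), it recovers \cite[Theorem~1.1]{KMT}.

\subsection{Scheme of the proof}

As in \cite{KMT}, a trivialization of the twist gives a family over $\RP^2$. We keep the boundary of this family, which is a non-trivial $Y$-bundle, as in \cite{KPT1}. The invariant of any such family is an eigenvector of an operator built from $\Sq^2$. The families made from the plumbing supply one eigenvector for each leaf, and the eigenvalue is the parity up to a constant. A sum of eigenvectors with different eigenvalues is not an eigenvector, and this is the obstruction. The use of Steenrod squares on families Bauer--Furuta invariants is due to Baraglia and Konno \cite{BK}, for closed 4-manifolds. Equivariant Dirac indices along N\'emethi's computation sequences are studied in \cite{KPT2}.

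We then need a filling whose invariant mixes the two parities. We find it as the complement of a disk in a cusp neighborhood after knot surgery. The way in which two vanishing cycles are combined with the clasp of a twist knot, and the resulting appearance of the figure-eight knot group, come from Gompf's infinite order corks \cite{Go}. The idea of using vanishing cycles to simplify a section after knot surgery is due to Fintushel and Stern \cite{FS2}.

\subsection{Structure of the paper}

Section~\ref{input} states the results we quote. Theorem~\ref{obstruction} is proved in Section~\ref{families}. The manifold $C$ is built in Section~\ref{construction}, and Section~\ref{proofs} proves Theorem~\ref{main} and Corollary~\ref{two-sided}.

\section{Input from Seiberg--Witten theory}\label{input}

Cohomology of spaces with an $S^1$-action is Borel cohomology over $\F$, and $H^*_{S^1}(\mathrm{pt})=\F[U]$. In this section and the next, all 4-manifolds have $b_1=0$, and $W$ denotes the plumbing bounded by $Y$.

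The plumbing is a complex surface with a holomorphic circle action. The action preserves each sphere of the plumbing, fixes the central sphere $S_0$ pointwise, and has weight one on its normal bundle. Let $\sigma$ be the action of $-1$, on $W$ or on $Y$. We fix a $\sigma$-invariant metric on $Y$. The complex structure lifts $\sigma$ to an involution $\tilde\sigma$ of the spin$^c$ structure of $Y$.

\subsection{Relative invariants}

Let $V$ be a large finite-dimensional approximation of the Coulomb slice of $Y$, and let $V^-\subset V$ be its non-positive part. Let $I$ and $I^\vee$ be the Conley indices of the approximate Seiberg--Witten flow and of its reverse \cite{Ma1}. Thus $I^\vee$ belongs to $-Y$. Both are $S^1\times\Z/2$-spaces, with an equivariant duality map $I\wedge I^\vee\to S^V$ \cite{BH}. Put
\[
\MM(Y)=\tilde H^*_{S^1}(I^\vee).
\]
A filling $(X,\fraks)$ has a relative Bauer--Furuta map $S^{F_0}\to S^{F_1}\wedge I$ \cite{Ma1,Kh}. By duality it gives a map $S^{F_0}\wedge I^\vee\to S^{F_1\oplus V}$. The Thom class of the target pulls back to the Thom class of $F_0$ times a class $\psi(X,\fraks)\in\MM(Y)$. Up to a constant, the degree of this class is $b^+(X)-(c_1(\fraks)^2-\operatorname{sign}X)/4$.

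We use three consequences of the gluing theorem \cite{Ma2,KLS}.
\begin{itemize}
\item[(G1)] A spin$^c$ cobordism from $Y$ to $Y'$ induces a linear map $\MM(Y)\to\MM(Y')$. It takes the invariant of a filling to the invariant of its union with the cobordism.
\item[(G2)] A spin$^c$ filling $Z$ of $-Y$ with $b^+(Z)\geq2$ induces a linear map $\MM(Y)\to\F$. It takes $\psi(X,\fraks)$ to the mod $2$ Seiberg--Witten invariant of $X\cup Z$ whenever the formal dimension is zero (see \cite[\S3]{BF}).
\item[(G3)] Let $M$ be closed and negative-definite. By Donaldson's theorem \cite{Do}, it has a spin$^c$ structure $\fraks_M$ with $c_1^2=-b_2(M)$. For any such $\fraks_M$, the Bauer--Furuta map pulls back the Thom class to the Thom class \cite{BF}. Hence $\psi(X\#M,\fraks\#\fraks_M)=\psi(X,\fraks)$.
\end{itemize}

For a $\Z/2$-space $A$, write $\underline{A}$ for the bundle $S^2\times_{\Z/2}A\to\RP^2$.

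\begin{prop}[\cite{KPT1}; see also \cite{BH,KT}]\label{familyBF}
Let $E\to\RP^2$ be a bundle of spin$^c$ 4-manifolds with fiber $(X,\fraks)$ and boundary $\underline{Y}$, where the spin$^c$ structure on $\underline Y$ is given by $\tilde\sigma$. Then the relative Bauer--Furuta map extends to a fiberwise $S^1$-map
\[
S^{F_0}\to S^{F_1}\wedge\underline{I},\qquad F_0-F_1=\ind D_E-H^+(E)+\underline{V^-}.
\]
Here $F_0,F_1$ are $S^1$-vector bundles over $\RP^2$, and $\ind D_E$ is the Atiyah--Patodi--Singer index bundle of the Dirac operators. The analogous statement holds for $-Y$ and $I^\vee$.
\end{prop}

In \cite{KPT1} this map is constructed over finite skeleta of $B(\Z/p)$. We need only $p=2$ and the 2-skeleton. The construction does not use an extension of the bundle to higher skeleta.

\subsection{Lattice homology}

Let $K$ be the canonical class of $W$. For $x\in H_2(W;\Z)$, let $\fraks_x$ be the spin$^c$ structure with $c_1=K+2x$, and put
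\[
\psi(x)=\psi(W,\fraks_x),\qquad \chi(x)=-\tfrac12(K\cdot x+x\cdot x).
\]
We shift the grading of $\MM(Y)$ so that $\deg\psi(x)=2\chi(x)$. Two classes are \emph{adjacent} if they differ by one of the spheres of the plumbing.

\begin{thm}[Dai--Sasahira--Stoffregen \cite{DSS}]\label{lattice}
The $\F[U]$-module $\MM(Y)$ is generated by the classes $\psi(x)$, subject only to the relations $\psi(x')=U^{\chi(x')-\chi(x)}\psi(x)$ for adjacent $x,x'$ with $\chi(x')\geq\chi(x)$.
\end{thm}

This is the cohomological form of their equivalence between the lattice spectrum and the Floer spectrum. Define a \emph{leaf} to be a connected component of a level set of $\chi$ that has no neighbor with smaller $\chi$. By Theorem~\ref{lattice}, the leaves form a basis of $\MM(Y)/U\MM(Y)$.

Let $-b$ be the central weight, and let $p_l/q_l$ be the continued fractions of the legs. For $i\geq0$, let $\tau(i)$ be the minimum of $\chi$ on the classes in which $S_0$ has coefficient $i$. We quote the following from N\'emethi \cite[\S\S9, 11]{Ne}.
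\begin{itemize}
\item[(N1)] We have $\tau(0)=0$ and $\tau(i+1)-\tau(i)=1+bi-\sum_l\lceil iq_l/p_l\rceil$.
\item[(N2)] There are minimizers $x(i)$ such that $x(i+1)$ is obtained from $x(i)+S_0$ by adding non-central spheres one at a time without changing $\chi$. Every effective minimizer for $i$ lies in the same component of its level set as $x(i)$.
\item[(N3)] The assignment $i\mapsto x(i)$ is a bijection from the local minima of $\tau$ to the leaves. Here an interval on which $\tau$ is constant counts as one point.
\end{itemize}

\section{Families over $\RP^2$}\label{families}

We start with a version of \cite[Lemma~3.2]{KMT} in which the boundary family is not a product.

\begin{lem}\label{bundle}
Suppose that $t_X^k$ is trivial in $\pi_0(\Diff(X,\del))$ for some odd $k$. Then, for every spin$^c$ structure on $X$ or on $-X$, there is a bundle $E$ as in Proposition~\ref{familyBF}.
\end{lem}

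\begin{proof}
Let $f:X\to X$ be supported in a collar, where it rotates $Y$ through an angle increasing from $0$ to $k\pi$. Then $f=\sigma$ near $\del X$, the map $f$ preserves every spin$^c$ structure, and $f^2=t_X^k$.

Since $H^1(Y;\Z)=0$, gauge transformations of $Y$ extend over $X$. So $f$ has a spin$^c$ lift $\tilde f$ equal to $\tilde\sigma$ near $\del X$. An isotopy from $f^2$ to the identity lifts, relative to the boundary, to a path from $\tilde f^2$ to a gauge transformation. Since $H^1(X,Y;\Z)=0$, this path can be continued to the identity. Take the mapping torus of $\tilde f$ over $\RP^1$, and use the path to extend it over the 2-cell.
\end{proof}

Write $H^*(\RP^2)=\F[w]/(w^3)$. Let $\HH$ be the Borel cohomology of $\underline{I^\vee}$ relative to its section of base points. Applying the definition of $\psi$ fiberwise to Proposition~\ref{familyBF} gives a class $\Psi(E)\in\HH$ that restricts to $\psi(X,\fraks)$ on a fiber.

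The Dirac operator of $\fraks_x$ has the symbol of the Dolbeault complex of $K\otimes\OO(x)$. The involution $\sigma$ acts naturally on this line bundle, and near $Y$ the action does not depend on $x$. So $\underline W$ with $\fraks_x$ defines a class $\Psi(x)\in\HH$ that restricts to $\psi(x)$. By Theorem~\ref{lattice}, the restriction $\HH\to\MM(Y)$ is therefore surjective. The Leray--Hirsch theorem gives $\HH\cong\MM(Y)\otimes\F[w]/(w^3)$ as $\F[w]$-modules. Since $\MM(Y)$ lies in even degrees, the even part of $\HH$ fits into an exact sequence of $\F[U]$-modules
\begin{equation}\label{exact}
0\to\MM(Y)\xrightarrow{\ w^2\ }\HH^{\mathrm{ev}}\to\MM(Y)\to0 .
\end{equation}
The first map multiplies an arbitrary lift by $w^2$.

\begin{lem}\label{eigen}
There is a constant $d_0\in\F$ such that the operator
\[
\Theta\xi=\Sq^2\xi+\bigl(\tfrac12\deg\xi+d_0\bigr)U\xi
\]
on $\HH^{\mathrm{ev}}$ has the following properties.
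\begin{itemize}
\item[(i)] If $b^+(X)\equiv0\pmod4$, then $\Theta\Psi(E)=c(E)\,w^2\Psi(E)$ for some $c(E)\in\F$.
\item[(ii)] For all $\xi\in\HH^{\mathrm{ev}}$, we have $\Theta\xi\in w^2\HH^{\mathrm{ev}}$, $\Theta(U\xi)=U\Theta\xi$ and $\Theta(w^2\xi)=w^2U\xi$.
\end{itemize}
\end{lem}

\begin{proof}
The class $\Psi(E)$ is obtained by pulling back the Thom class of $F_1\oplus\underline V$ and dividing by that of $F_0$. Hence $\Sq^2\Psi(E)=w_2(G)\Psi(E)$, where
\[
G=F_1+\underline V-F_0=H^+(E)-\ind D_E+\underline{V/V^-}.
\]
The circle acts trivially on the real summands of $G$ and with weight one on the complex summands. So the equivariant class $w_2(G)$ has the form $d\,U+c(E)w^2$, where $d$ is the rank of the complex part.

Let $n$ be the rank of $\ind D_E$. Up to constants independent of $E$, we have $d=-n$ and $\deg\Psi(E)=b^+(X)-2n$. So $d-\frac12\deg\Psi(E)$ is constant mod $2$ when $b^+(X)\equiv 0\pmod 4$. This proves (i).

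The Cartan formula gives $\Theta(U\xi)=U\Theta\xi$ and $\Theta(w^2\xi)=w^2(\Theta\xi+U\xi)$. By \eqref{exact}, the classes $\Psi(x)$ generate $\HH^{\mathrm{ev}}$ over $\F[U,w^2]$. So (i) shows that $\Theta$ takes values in $w^2\HH^{\mathrm{ev}}$. Since $w^4=0$, part (ii) follows.
\end{proof}

Write $c(x)$ for the constant $c(E)$ of the family $(\underline W,\fraks_x)$.

\begin{lem}\label{values}
The function $c$ is constant on each leaf. Up to one additive constant, its value on a leaf is the parity \eqref{parity}.
\end{lem}

\begin{proof}
For the family $\underline W$ we have $H^+=0$, and the index bundle is associated with the $\Z/2$-equivariant index of $\fraks_x$. By the formula for $G$, the number $c(x)$ is a constant plus the multiplicity of the sign representation in that index.

Let $S$ be a sphere of the plumbing. There is an equivariant exact sequence
\[
0\to K\otimes\OO(x)\to K\otimes\OO(x+S)\to K_S\otimes\OO(x)|_S\to0 .
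\]
By excision, the equivariant indices of $\fraks_{x+S}$ and $\fraks_x$ differ by the equivariant Euler characteristic of the last term. That term is a line bundle on $S$ with Euler characteristic
\[
x\cdot S-1=\chi(x)-\chi(x+S).
\]
If this number is zero, the line bundle is $\OO(-1)$, which has no cohomology, so $c(x+S)=c(x)$. This proves the first claim.

Now let $S=S_0$, and let $i$ be the coefficient of $S_0$ in $x$. Then $\sigma$ fixes $S_0$ and acts on the line bundle by $(-1)^i$. Hence
\[
c(x+S_0)-c(x)\equiv i\,\bigl(\chi(x+S_0)-\chi(x)\bigr)\pmod 2 .
\]
Summing along the sequence in (N2) gives \eqref{parity}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{obstruction}]
(i) Take $E$ from Lemma~\ref{bundle}. Let $x_1,\dots,x_n$ represent the leaves occurring in $\psi(X,\fraks)$ modulo $U$. By \eqref{exact}, we can write
\[
\Psi(E)=\sum_j\Psi(x_j)+U\xi+w^2\xi'\qquad(\xi,\xi'\in\HH^{\mathrm{ev}}).
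\]
Apply $\Theta$. Lemma~\ref{eigen} gives
\[
c(E)\,w^2\sum_j\Psi(x_j)\equiv w^2\sum_jc(x_j)\Psi(x_j)\pmod{w^2U\HH^{\mathrm{ev}}}.
\]
The first map in \eqref{exact} is injective, so $\sum_j(c(E)-c(x_j))\psi(x_j)$ lies in $U\MM(Y)$. The leaves are linearly independent modulo $U$. Hence $c(x_j)=c(E)$ for all $j$, and Lemma~\ref{values} finishes the proof.

(ii) The closed manifold $W\cup-X$ is negative-definite, so the forms of both pieces are diagonalizable \cite{Do}. Choose a spin$^c$ structure on $-X$ with $c_1^2=-b_2(X)$. Lemma~\ref{bundle} and Proposition~\ref{familyBF} give a fiberwise map $S^{F_0}\to S^{F_1}\wedge\underline{I^\vee}$. Through the Thom isomorphisms it induces an $\F[U,w]$-linear map $g:\HH\to\F[U,w]/(w^3)$.

If $x$ lies in a lowest leaf, then $(K+2x)^2=-b_2(W)$. By the gluing theorem and (G3) for $W\cup-X$, we have $g(\Psi(x))=1$. Naturality of Steenrod squares then gives $g(\Sq^2\Psi(x))=w_2(F_0-F_1)$. The coefficient of $w^2$ on the left is $c(x)$, and the right side does not depend on $x$.
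\end{proof}

\section{A contractible filling of $\Sigma(2,3,13)$}\label{construction}

\subsection{The resolutions}\label{resolutions}

Fix an elliptic fibration of $K3$ with a section and with fiber class $F$. Let $N^*$ be a fibered neighborhood of a cusp fiber, or of an $\tilde E_8$ fiber. Blow up $N^*$ at $r\geq1$ points of the section, with exceptional classes $E_1,\dots,E_r$, and remove a tubular neighborhood of the proper transform of the section.

We may take the points to be infinitely near, starting on the singular fiber. Then the result is a neighborhood of the proper transform of that fiber, with a chain of $r-1$ spheres of square $-2$ attached. This is the minimal resolution $W_m$ of $\Sigma(2,3,m)$, where $m=6r+1$ for the cusp and $m=6r+5$ for $\tilde E_8$. The graphs are
\begin{align*}
m=6r+1:&\quad b=1,\quad\text{legs }[2],\ [3],\ [7,2^{r-1}],\\
m=6r+5:&\quad b=2,\quad\text{legs }[2],\ [2,2],\ [2,2,2,2,3,2^{r-1}],
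\end{align*}
where $2^{r-1}$ means $r-1$ entries equal to $2$. The plumbing is $W_m\#3(-\CP^2)$ in the first case and $W_m$ in the second.

Put $T_j=F-E_j$. These classes satisfy $T_i\cdot T_j=-\delta_{ij}$ and $K\cdot T_j=1$. In the plumbing, each $T_j$ is effective. Its coefficient is $6$ at the center, and $3$ and $2$ at the ends of the first two legs.

\begin{lem}\label{leaves}
The manifold $\Sigma(2,3,m)$ has exactly $r+1$ leaves $v_0,\dots,v_r$. All are lowest, with $\chi=0$. The leaf $v_i$ has parity $i$, and it contains $\sum_{j\in J}T_j$ whenever $|J|=i$.
\end{lem}

\begin{proof}
Use (N1). For $j<6r$, the difference $\tau(j+1)-\tau(j)$ is $1$ if $j\equiv0\pmod 6$, is $-1$ if $j\equiv m\pmod6$, and is $0$ otherwise. It is $1$ for $j=6r$ and non-negative afterwards. So the local minima are at $0,6,\dots,6r$, with value $0$. Each block of six steps changes \eqref{parity} by an odd number. The last claim follows from (N2), since $\chi(\sum_{j\in J}T_j)=0$.
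\end{proof}

In both cases $N^*$ contains a cusp neighborhood $N$ in its interior, after perturbing the fibration in the $\tilde E_8$ case. For $r\geq2$, put exactly the first two blow-up points in $N$. This gives an embedding $W_{13}\subset W_m$ whose homology is spanned by $T_1$ and $T_2$.

Recall that $N$ is $F\times D^2$ with two 2-handles attached along disjoint linear curves that project to a basis of $H_1(F)$. Their framings are $-1$ relative to the product framing \cite[\S8.2]{GS}. The section meets $N$ in a disk $\{\mathrm{pt}\}\times D^2$, whose boundary we call $\mu$. Put
\[
Z=\bigl(K3\#2(-\CP^2)\bigr)\setminus\operatorname{Int}W_{13}.
\]
Then $b^+(Z)=3$ and $F\in H_2(Z)$. The manifold $Z$ is $K3\setminus\operatorname{Int}N$ with a 2-handle attached along $\mu$. The core of this handle has normal Euler number $-2$ relative to the product framing of $\mu$.

\subsection{The construction}

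\begin{prop}\label{ball}
There is a contractible smooth 4-manifold $C$ with $\del C=\del W_{13}$ such that the Seiberg--Witten invariant of $C\cup Z$ is odd on each of the classes $2F$, $0$ and $-2F$.
\end{prop}

\begin{proof}
\emph{Step 1: a pair of pants.}
Let $\Sigma$ be $\R^2/\Z^2$ with a small open disk about $(\frac12,\frac12)$ removed. Put $B=\Sigma\times\R/\Z$, with coordinates $(x,y,z)$. Consider the tori and circles
\[
A=\{y=0\}\supset a=\{y=z=0\},\qquad A'=\{x=0\}\supset b=\{x=0,\ z=\tfrac12\},
\]
and the map
\[
\Phi(x,y,z)=(-y,\ x,\ z-y+\tfrac12).
\]
We have $\Phi(A')=A$ and $\Phi(a)=b$, and $a':=\Phi(b)$ is the circle $\{y=0,\ z=x\}$. The formula for $\Phi$ fixes the circle over $(\frac12,\frac12)$ pointwise. In a collar of $\del B$ we undo the shear and the quarter turn, so that $\Phi$ becomes the identity on $\del B$ and still commutes with translations in $z$.

Take the base point on $\del B$ at height $z=\frac14$, on the diagonal to the lower left of $(\frac12,\frac12)$. Let $\alpha$ and $\beta$ be the horizontal loops that move a short way out along this diagonal, go once around in the $x$- or $y$-direction respectively, and return. Then $\gamma=\alpha\beta\alpha^{-1}\beta^{-1}$ is the loop around $\del\Sigma$. Let $s$ be the loop in the $z$-direction.

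The loop $\beta$ misses $A'\cup a$. Its image under $\Phi$ runs in the negative $x$-direction, descends from height $\frac14$ to $-\frac34$, and crosses $A'$ at height $-\frac14$. Hence
\begin{equation}\label{image}
\Phi(\beta)=\alpha^{-1}s^{-1}\quad\text{in }\pi_1\bigl(B\setminus(a\cup b)\bigr).
\end{equation}

Form the mapping torus $B\times[0,1]/(p,1)\sim(\Phi(p),0)$, and let $\ell$ be the loop traced by the base point. Remove a tubular neighborhood $\nu A$ of $A\times\{0\}$. For $k\in\{0,1\}$, fill the other boundary component with $T^2\times D^2$ so that $\ell\gamma^{-k}$ bounds a disk. Call the result $R_k$. Its boundary is $\del\nu A=A\times S^1$.

The image of $(a\cup b)\times[0,1]$ in the mapping torus is an annulus with ends on $a,a'\subset A\times\{0\}$. Its interior meets $A\times\{0\}$ only at $(0,0,\frac12)$, and transversally. So it gives a properly embedded pair of pants $P\subset R_k$. The boundary of $P$ consists of copies of $a$ and $a'$ and a meridian of $A$, and these three curves form a basis of $H_1(\del R_k)$. The vector field $\del_z$ trivializes the normal bundle of $P$ and induces the product framings on $\del P$.

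\emph{Step 2: the definition of $C$.}
Identify $\del R_k$ with $F\times\del D^2$ so that the copies of $a$ and $a'$ become the attaching circles of the two 2-handles of $N$, and the meridian becomes $\mu$. This can be done for either orientation of $R_k$, and we fix the orientation in Step~4. Let $N_k$ be $R_k$ with the two handles attached. Then $\del N_k=\del N$.

The union of $P$ and the cores of the two handles is a disk $D\subset N_k$ bounded by $\mu$. Its normal Euler number relative to the product framing is $0-1-1=-2$. Define
\[
C=N_1\setminus\nu D .
\]
By the description of $Z$ above, $(K3\setminus\operatorname{Int}N)\cup\nu D$ is $Z$. Hence $\del C=\del W_{13}$ and $C\cup Z=M_1$, where
\[
M_k=\bigl(K3\setminus\operatorname{Int}(F\times D^2)\bigr)\cup R_k .
\]

\emph{Step 3: the Seiberg--Witten invariant.}
Translation in $z$ makes $R_k$ a principal circle bundle over a 3-manifold $Q_k$ with torus boundary. Fill $\del Q_k$ along the curves parallel to $\{y=0\}$. This attaches 2-handles to $\Sigma\times[0,1]$ along $\{y=0\}\times\{0\}$ and $\{x=0\}\times\{1\}$, and turns it into $D^2\times[0,1]$. Gluing the ends gives a solid torus with meridian $\gamma$, and the filling along $\ell\gamma^{-k}$ then gives $S^3$. So $Q_k$ is the exterior of a knot in $S^3$, and $R_k\cong S^1\times Q_k$.

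The group $\pi_1(\Sigma\setminus\{x=0\})$ is generated by $\gamma$ and $\beta$. By \eqref{image} and van Kampen's theorem,
\[
\pi_1(Q_k)=\langle\alpha,\beta\mid\alpha\gamma^k\beta\gamma^{-k}\rangle .
\]
The Fox derivative with respect to $\alpha$, evaluated at $\alpha=t$ and $\beta=t^{-1}$, gives the Alexander polynomial $1+k(t-2+t^{-1})$. For $k=0$ the group is $\Z$, so $R_0\cong T^2\times D^2$.

For both values of $k$, the kernel of $H_1(\del R_k)\to H_1(R_k)$ is generated by the primitive class $[\del P]=\pm\mu\pm a\pm a'$. So $M_0$ is a logarithmic transform of multiplicity one in a cusp neighborhood, and $M_0\cong K3$ by \cite[Theorem~8.3.5]{GS}. Likewise, $M_1$ is obtained from $M_0$ by knot surgery along the core torus of $R_0$. This torus is homologous to $F$, has simply-connected complement, and has the cusp neighborhood $N_0$. Under these hypotheses, knot surgery multiplies the Seiberg--Witten series by the Alexander polynomial at $t=\exp(2F)$ \cite{FS1}. The series of $M_1$ is therefore $\pm(t-1+t^{-1})$, as required.

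\emph{Step 4: the fundamental group.}
Remove from $C$ the filling $T^2\times D^2$ of Step~1, and cut along level $0$ of the mapping torus. The cutting hypersurface is connected. What remains is $B\times[0,1]$ with 2-handles attached along $a\times\{0\}$ and $b\times\{1\}$, minus neighborhoods of their cores extended by $a\times[0,1]$ and $b\times[0,1]$. As in \cite{Go}, this is $B'\times[0,1]$, where $B'$ is obtained from $B$ by surgery on $a$ and $b$. The two ends of $B\times[0,1]$ have opposite orientations, so one surgery coefficient is $+1$ and the other is $-1$.

Thus $B'$ is a $\Sigma$-bundle over the circle whose monodromy is a product of two Dehn twists of opposite signs. Slide $\alpha$ and $\beta$ upwards, through the heights $\frac12$ and $1$. This gives $s\alpha s^{-1}=\alpha\beta^{e}$ and $s\beta s^{-1}=\beta(\alpha\beta^e)^e$, where the sign $e=\pm1$ changes with the orientation of $R_k$. We choose the orientation with $e=1$. Then $s$ commutes with $\gamma$, and
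\begin{equation}\label{relations}
s\alpha s^{-1}=\alpha\beta,\qquad s\beta s^{-1}=\beta\alpha\beta,\qquad s^{-1}\beta s=\beta\alpha^{-1}.
\end{equation}

The group $\pi_1(C)$ is generated by $\alpha,\beta,s$ and $\ell$, and $\ell=\gamma$. Let $\theta$ be conjugation by $\ell$. It fixes $s$ and $\gamma$, and $\theta(\beta)=\alpha^{-1}s^{-1}$ by \eqref{image}. Since $\alpha=s^{-1}\beta^{-1}s\beta$, we get
\begin{equation}\label{theta}
\theta(\alpha)=\alpha s\alpha^{-1}s^{-1}=\alpha\beta^{-1}\alpha^{-1}=(\gamma\beta)^{-1}.
\end{equation}
Applying $\theta$ to $s\alpha=\alpha\beta s$ gives $s\,\theta(\alpha)=\theta(\alpha)\alpha^{-1}$. Also $\beta s\beta^{-1}=s\alpha^{-1}\gamma$ by \eqref{relations}. Therefore
\begin{equation}\label{first}
\alpha^{-1}=(\gamma\beta)s(\gamma\beta)^{-1}=\gamma s\alpha^{-1},
\end{equation}
and so $\gamma s=1$. Next, applying $\theta$ to $\gamma\beta=s\alpha s^{-1}\alpha^{-1}$ gives
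\[
\gamma\alpha^{-1}s^{-1}=s\beta^{-1}s^{-1}\beta=\beta^{-1}\alpha^{-1}=s\alpha^{-1}s^{-1},
\]
and so $\gamma=s$. Hence $s^2=1$.

By \eqref{first}, $\alpha$ is conjugate to $s^{-1}$. By \eqref{theta}, $\beta$ is conjugate to $\alpha^{-1}$, and by \eqref{relations}, $\alpha\beta$ is conjugate to $\alpha$. So $\alpha^2=\beta^2=(\alpha\beta)^2=1$, which forces $\gamma=1$. Then $s=1$, and so $\alpha=\beta=1$. Thus $C$ is simply-connected. Its boundary is connected and its Euler characteristic is $2-1=1$, so it is contractible.
\end{proof}

For $i=0,1,2$, let $\fraks_i$ be the spin$^c$ structure on $W_{13}$ with $c_1=K+2x_i$, where
\[
x_0=0,\qquad x_1=T_1,\qquad x_2=T_1+T_2 .
\]

\begin{cor}\label{sum}
We have $\psi(C)=\psi(W_{13},\fraks_0)+\psi(W_{13},\fraks_1)+\psi(W_{13},\fraks_2)$.
\end{cor}

\begin{proof}
By Lemma~\ref{leaves} and (G3), the three classes on the right form a basis of the degree $0$ part of $\MM(\Sigma(2,3,13))$. The class $\psi(C)$ also has degree $0$. Let $z_j$ be the functional (G2) given by the spin$^c$ structure on $Z$ with $c_1=(2-2j)F$.

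The basic classes of $K3\#2(-\CP^2)$ are
\[
\epsilon_1E_1+\epsilon_2E_2=(\epsilon_1+\epsilon_2)F-\epsilon_1T_1-\epsilon_2T_2\qquad(\epsilon_1,\epsilon_2=\pm1),
\]
each with invariant $\pm1$. Since $K=-T_1-T_2$ on $W_{13}$, it follows that $z_j(\psi(W_{13},\fraks_i))=\delta_{ij}$ for $0\leq i,j\leq2$. On the other hand, $z_j(\psi(C))=1$ for $j=0,1,2$ by Proposition~\ref{ball}.
\end{proof}

\section{Proofs of the results on Dehn twists}\label{proofs}

Let $Y$ and the plumbing $W$ be as in case (ii) of Theorem~\ref{main}. This includes every $\Sigma(2,3,m)$ with $m\geq13$. Extend the third leg of the given subgraph by vertices of weight $-2$ as far as possible. We obtain a subplumbing $W^0\subset W$ bounded by some $\Sigma(2,3,m)$ with $r\geq2$. By Subsection~\ref{resolutions}, we have $W_{13}\subset W^0$. The lattice $L=H_2(W^0)$ is unimodular, so it is an orthogonal summand of $H_2(W)$.

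\begin{lem}\label{shift}
There is a class $y\in L^\perp$ such that $y+x_0$, $y+x_1$ and $y+x_2$ lie in three different leaves of $Y$, the first two of which have different parities.
\end{lem}

\begin{proof}
Let $\Omega\subset L$ be the union of the leaves $v_0,v_1,v_2$ of $W^0$. The lattice $L$ is the sum of a diagonal lattice, which contains the $T_j$ as basis vectors, and possibly $-E_8$. For $x\in\Omega$, the vector $K+2x$ is a shortest characteristic vector of $L$. So its diagonal coordinates are $\pm1$ and its $E_8$-component is zero.

Let $S$ be a sphere of $W$ outside $W^0$. We claim that
\begin{equation}\label{range}
\max_{x\in\Omega}x\cdot S-\min_{x\in\Omega}x\cdot S\leq-S^2-2 .
\end{equation}
If $S$ is not adjacent to $W^0$, the left side is $0$ and the claim is clear. Otherwise, let $u$ be the orthogonal projection of $S$ to $L$, with diagonal coordinates $u_j$. The left side is at most $\sum|u_j|$, and $-S^2>\sum u_j^2$ because $W$ is negative-definite. If $S$ meets the center or the end of one of the first two legs, then $S\cdot T_1\in\{6,3,2\}$. So $\sum u_j^2>\sum|u_j|$, and \eqref{range} follows. If $S$ meets the end of the third leg, then $u=-T_r$, and $S^2\leq-3$ by the choice of $W^0$. This proves the claim.

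Since $W$ is unimodular, there is a characteristic vector $\kappa$ that agrees with $K$ on $L$ and satisfies
\[
\kappa\cdot S=S^2+2-2\min_{x\in\Omega}x\cdot S
\]
for every $S$ outside $W^0$. Write $\kappa=K+2y$, so that $y\in L^\perp$. For $x\in\Omega$ and $S$ outside $W^0$, inequality \eqref{range} gives $|(\kappa+2x)\cdot S|\leq-S^2-2$. Hence $\chi(y+x\pm S)>\chi(y+x)$. Moreover $\chi(y+x)=\chi(y)+\chi(x)$ for all $x\in L$. So $y+v_0$, $y+v_1$ and $y+v_2$ are three different leaves of $W$.

Finally, compute $c(y+x_1)-c(y)$ along a path from $0$ to $x_1$ in $L$, as in the proof of Lemma~\ref{values}. The bundle $\OO(y)|_{W^0}$ is topologically trivial, so equivariantly it is given by a character of $\Z/2$. The total change in the equivariant index is thus the change for $y=0$, tensored with this character. That change has virtual dimension zero, so tensoring does not affect the multiplicity of the sign representation mod $2$. This multiplicity is odd by Lemmas~\ref{values} and~\ref{leaves}.
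\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
In both cases, put
\[
X=C\cup(W\setminus\operatorname{Int}W_{13}).
\]
Since $C$ and $W_{13}$ are simply-connected, van Kampen's theorem gives $\pi_1(X)\cong\pi_1(W)=1$. The intersection form of $W$ is that of $X$ plus $(-1)^{\oplus2}$. So $X$ is negative-definite. Simply-connected smooth 4-manifolds with isomorphic forms and the same homology sphere as boundary are homeomorphic \cite{Fr,Bo}. Hence $X\#2(-\CP^2)$ is homeomorphic to $W$.

Consider case (ii). The spin$^c$ structures $\fraks_{y+x_i}$ restrict to $\fraks_i$ on $W_{13}$, and they agree on its complement. Let $\fraks$ be the extension to $X$ of this common restriction. By Corollary~\ref{sum}, (G1) and (G3),
\[
\psi(X\#M,\fraks\#\fraks_M)=\psi(y+x_0)+\psi(y+x_1)+\psi(y+x_2).
\]
By Lemma~\ref{shift}, leaves of both parities occur in this class. Since $b^+(X\#M)=0$, Theorem~\ref{obstruction}(i) shows that no odd power of $t_{X\#M}$ is smoothly trivial relative to the boundary. All powers are topologically trivial by \cite{OP}.

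In case (i), the plumbing is $W$ or $W\#3(-\CP^2)$, with the blow-ups disjoint from $W_{13}$. If an odd power of the twist were trivial on $X\#M$, then Theorem~\ref{obstruction}(i) would apply to $X\#M$. But by (G3), the extra blow-ups do not change $\psi$, so the class displayed above is also an invariant of $X\#M$. This is the same contradiction.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{two-sided}]
For $m=13$, the manifold $X$ of case (i) is $C$. This settles negative-definite $M$. For positive-definite $M$, apply \cite[Theorem~1.1]{KMT}, or Theorem~\ref{obstruction}(ii) together with Lemma~\ref{leaves}.
\end{proof}

\section{Problems}\label{problems}

Our examples use three leaves of the same degree, whereas $\Sigma(2,3,7)$ and $\Sigma(2,3,11)$ have only two leaves.

\begin{ques}
Does $\Sigma(2,3,7)$ or $\Sigma(2,3,11)$ bound a simply-connected negative-definite 4-manifold with an exotic boundary Dehn twist?
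\end{ques}

Theorem~\ref{obstruction} is a mod $2$ statement. It shows that the twists in Theorem~\ref{main} have even or infinite order, and it says nothing about their squares.

\begin{ques}
What is the order of the boundary Dehn twist on $C\#n(-\CP^2)$ for $n\geq1$?
\end{ques}

\begin{thebibliography}{99}

\bibitem{BH} D.~Baraglia and P.~Hekmati, \emph{Equivariant Seiberg--Witten--Floer cohomology}, Algebr. Geom. Topol. 24 (2024).

\bibitem{BK} D.~Baraglia and H.~Konno, \emph{On the Bauer--Furuta and Seiberg--Witten invariants of families of 4-manifolds}, J. Topol. 15 (2022).

\bibitem{BF} S.~Bauer and M.~Furuta, \emph{A stable cohomotopy refinement of Seiberg--Witten invariants: I}, Invent. Math. 155 (2004).

\bibitem{Bo} S.~Boyer, \emph{Simply-connected 4-manifolds with a given boundary}, Trans. Amer. Math. Soc. 298 (1986).

\bibitem{DSS} I.~Dai, H.~Sasahira and M.~Stoffregen, \emph{Lattice homology and Seiberg--Witten--Floer spectra}, arXiv:2309.01253.

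\bibitem{Do} S.~K.~Donaldson, \emph{The orientation of Yang--Mills moduli spaces and 4-manifold topology}, J. Differential Geom. 26 (1987).

\bibitem{FS1} R.~Fintushel and R.~Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998).

\bibitem{FS2} R.~Fintushel and R.~Stern, \emph{Double node neighborhoods and families of simply connected 4-manifolds with $b^+=1$}, J. Amer. Math. Soc. 19 (2006).

\bibitem{Fr} M.~Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. 17 (1982).

\bibitem{Go} R.~Gompf, \emph{Infinite order corks}, Geom. Topol. 21 (2017).

\bibitem{GS} R.~Gompf and A.~Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

\bibitem{KPT1} S.~Kang, J.~Park and M.~Taniguchi, \emph{Exotic Dehn twists and homotopy coherent group actions}, arXiv:2409.11806.

\bibitem{KPT2} S.~Kang, J.~Park and M.~Taniguchi, \emph{Equivariant lattice homology for Seifert homology 3-spheres}, arXiv:2510.12394.

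\bibitem{Kh} T.~Khandhawit, \emph{A new gauge slice for the relative Bauer--Furuta invariants}, Geom. Topol. 19 (2015).

\bibitem{KLS} T.~Khandhawit, J.~Lin and H.~Sasahira, \emph{Unfolded Seiberg--Witten Floer spectra, II: Relative invariants and the gluing theorem}, J. Differential Geom. 124 (2023).

\bibitem{Ko} H.~Konno, \emph{Exotic Dehn twists on sums of 4-manifolds, nuclei, and exotic structures}, arXiv:2611.04541.

\bibitem{KLMM1} H.~Konno, J.~Lin, A.~Mukherjee and J.~Mu\~noz-Ech\'aniz, \emph{On four-dimensional Dehn twists and Milnor fibrations}, arXiv:2409.11961.

\bibitem{KLMM2} H.~Konno, J.~Lin, A.~Mukherjee and J.~Mu\~noz-Ech\'aniz, \emph{The monodromy diffeomorphism of weighted singularities and Seiberg--Witten theory}, arXiv:2411.12202.

\bibitem{KMT} H.~Konno, A.~Mallick and M.~Taniguchi, \emph{Exotic Dehn twists on 4-manifolds}, arXiv:2306.08607.

\bibitem{KT} H.~Konno and M.~Taniguchi, \emph{The groups of diffeomorphisms and homeomorphisms of 4-manifolds with boundary}, Adv. Math. 409 (2022).

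\bibitem{Ma1} C.~Manolescu, \emph{Seiberg--Witten--Floer stable homotopy type of three-manifolds with $b_1=0$}, Geom. Topol. 7 (2003).

\bibitem{Ma2} C.~Manolescu, \emph{A gluing theorem for the relative Bauer--Furuta invariants}, J. Differential Geom. 76 (2007).

\bibitem{Mi} J.~Miyazawa, \emph{Boundary Dehn twists on Milnor fibers and family Bauer--Furuta invariants}, arXiv:2410.21742.

\bibitem{Ne} A.~N\'emethi, \emph{On the Ozsv\'ath--Szab\'o invariant of negative definite plumbed 3-manifolds}, Geom. Topol. 9 (2005).

\bibitem{OP} P.~Orson and M.~Powell, \emph{Mapping class groups of simply connected 4-manifolds with boundary}, arXiv:2207.05986.

\end{thebibliography}

\end{document}
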